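\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dvol}{dV}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\og}{\overline{g}}
\newcommand{\cDelta}{\widetilde{\Delta}}
\newcommand{\half}{\tfrac12}
\newcommand{\defn}[1]{{\boldmath\bfseries#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Falk--Juhl conjectures]{The Falk--Juhl conjectures on recursive formulae for $Q$-curvature}
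\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the two conjectures of Falk and Juhl on the recursive structure of Branson's $Q$-curvatures.
The first expresses $Q_{2N}$, with coefficients independent of the dimension, in terms of lower-order GJMS operators, lower-order $Q$-curvatures, and a power of the Yamabe operator of the compactified Poincar\'e metric.
The second identifies the coefficients with values of polynomials defined by a nonlinear interpolation problem.
Our results hold for arbitrary metrics, in both dimensional parities, and at every order for which $Q_{2N}$ is defined.
We also show that the conjectured rule for the signs of the coefficients holds with exactly one exception at each order $2N\geq4$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The GJMS operators~\cite{GJMS} and Branson's $Q$-curvatures~\cite{Branson} extend the Yamabe operator and the scalar curvature to higher order.
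They govern sharp Sobolev inequalities on the sphere and the scattering theory of Poincar\'e--Einstein metrics~\cite{GZ}.
Their expressions in terms of curvature quickly become unmanageable, so it is natural to ask how the invariants of a given order are built from those of lower order.

Let $(M^n,h)$, $n\geq3$, be a pseudo-Riemannian manifold.
Call a positive integer $N$ \defn{admissible} if $n$ is odd or $2N\leq n$.
With $\Delta:=\nabla^a\nabla_a$, we normalize the GJMS operators and $Q$-curvatures by
\begin{equation*}
 P_{2N}=\Delta^N+\dotsb, \qquad P_{2N}(1)=(-1)^N\Bigl(\frac n2-N\Bigr)Q_{2N}.
\end{equation*}
The critical curvature $Q_n$ is defined by continuation in the dimension.
A \defn{composition} is a nonempty list $I=(I_1,\dotsc,I_m)$ of positive integers.
We write $|I|:=I_1+\dotsb+I_m$ and $P_{2I}:=P_{2I_1}\circ\dotsb\circ P_{2I_m}$.
Let $r^{-2}(dr^2+h_r)$ be an even Poincar\'e metric in normal form with respect to $h$.
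Denote by $\oP_2$ and $\oQ_2$ the Yamabe operator and second-order $Q$-curvature of $\og:=dr^2+h_r$, and by $i^\ast$ the restriction to $r=0$.

In 2008, Falk and Juhl~\cite{FJ} proposed a recursive formula for $Q_{2N}$ involving these objects.
They also gave an algorithm that generates candidates for its coefficients.
Our first result establishes their formula~\cite[Conjecture~3.1]{FJ} and extends it to odd dimensions:

\begin{theorem}
\label{thm:formula}
There are rational numbers $a_I^{(N)}$, depending only on $I$ and $N$, such that
\begin{equation}
\label{eqn:main}
 Q_{2N}=\sum_{1\leq|I|\leq N-1}a_I^{(N)}P_{2I}(Q_{2N-2|I|})
 +(-1)^{N-1}\frac{(2N-2)!!}{(2N-3)!!}\,i^\ast\oP_2^{\,N-1}(\oQ_2)
\end{equation}
for every $(M^n,h)$ and every admissible $N$.
They coincide with the numbers generated by the algorithm of Falk and Juhl.
\end{theorem}

Here $0!!=(-1)!!=1$.
Falk and Juhl established Equation~\eqref{eqn:main} for $Q_4$ and $Q_6$.
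For locally conformally flat metrics they also obtained it for $Q_8$, and for $Q_{10}$ in dimension ten.
In particular, Theorem~\ref{thm:formula} removes the assumption of conformal flatness from their identity
\begin{multline*}
 Q_8=\tfrac35P_2Q_6+\bigl(-4P_2^2+\tfrac{17}5P_4\bigr)Q_4\\
 +\bigl(-\tfrac{22}5P_2^3+\tfrac85P_2P_4+\tfrac{28}5P_4P_2-\tfrac95P_6\bigr)Q_2
 -\tfrac{16}5i^\ast\oP_2^{\,3}(\oQ_2).
\end{multline*}

The second conjecture of Falk and Juhl~\cite[Section~4]{FJ}, which they extracted from computer calculations, describes how $a_I^{(N)}$ depends on $N$.
Set
\begin{equation*}
 \mS(k):=\bigl\{\half,\half-1,\dotsc,\half-k\bigr\}.
\end{equation*}
Given polynomials $r_I$ indexed by compositions, define
\begin{equation*}
 \mR_I:=\sum_{I=(J_1,\dotsc,J_q)}r_{J_1}(\half)\dotsm r_{J_q}(\half),
 \qquad
 \mC_I(x):=r_I(x)+\sum_{I=(J,K)}\mR_J\,r_K(x).
\end{equation*}
The first sum is over all ways of cutting $I$ into $q\geq1$ compositions, and the second is over all ways of cutting it into two.
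Our second result confirms this conjecture:

\begin{theorem}
\label{thm:polynomials}
There is a unique family of polynomials $r_I\in\bQ[x]$ of degree at most $2|I|-1$ such that
\begin{enumerate}
 \item $r_I(-i)=0$ whenever $i\in\{1,\dotsc,|I|\}$ differs from the last entry of $I$;
 \item $\mC_I$ is constant on $\mS(|I|)$; and
 \item $r_{(k)}(0)=(-1)^{k-1}(2k-3)!!/k!$ and $r_{(J,k)}(0)=-r_J(k)\,r_{(k)}(0)$.
\end{enumerate}
If $I\neq(1)$, then $r_I$ has degree exactly $2|I|-1$.
For all $N>|I|$,
\begin{equation}
\label{eqn:a-via-r}
 a_I^{(N)}=\Biggl(\prod_{i=1}^{|I|}\frac{N-i}{2N-2i-1}\Biggr)r_I(N-|I|).
\end{equation}
\end{theorem}

The first conjecture also predicts that $a_I^{(N)}$ has sign $(-1)^{|I|+m-1}$ when $I$ has $m$ entries.
The composition $I=(1)$ must be excluded from this rule, as the coefficient $3/5$ above already shows.
Our third result shows that there are no other exceptions, and also bounds the coefficients:

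\begin{theorem}
\label{thm:signs}
Let $I=(I_1,\dotsc,I_m)$ and $N>|I|$.
Set $I_{m+1}:=N-|I|$ and
\begin{equation*}
 \mu_I^{(N)}:=N!\,(N-1)!\prod_{j=1}^{m+1}\frac1{I_j!\,(I_j-1)!}\prod_{j=1}^m\frac1{I_j+I_{j+1}}.
\end{equation*}
If $I\neq(1)$, then
\begin{equation*}
 0<(-1)^{|I|+m-1}a_I^{(N)}<\mu_I^{(N)}.
\end{equation*}
The remaining coefficient is $a_{(1)}^{(N)}=(N-1)/(2N-3)$.
\end{theorem}

The closest earlier result is a different recursion, which Juhl~\cite{JuhlRecursive} proved after the appearance of~\cite{FJ} and which Fefferman and Graham~\cite{FGJuhl} later derived from the ambient metric:
\begin{equation}
\label{eqn:juhl}
 Q_{2N}=\sum_{1\leq|I|\leq N-1}(-1)^{|I|+m-1}\mu_I^{(N)}P_{2I}(Q_{2N-2|I|})+(-4)^NN!\,(N-1)!\,w_{2N}.
\end{equation}
Here $w_{2N}$ is the coefficient of $r^{2N}$ in $(\dvol_{h_r}/\dvol_h)^{1/2}$.
Thus, for $I\neq(1)$, each coefficient in~\eqref{eqn:main} is a proper fraction of the corresponding coefficient in~\eqref{eqn:juhl}.
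Proposition~\ref{prop:theta} computes that fraction.
The mere existence of dimension-independent coefficients in~\eqref{eqn:main} can also be deduced from~\eqref{eqn:juhl} and Juhl's formulae for the GJMS operators~\cite{JuhlExplicit}.
To our knowledge, the conjectured description of the coefficients and their signs has not been proved before.

Following Fefferman and Graham~\cite{FGJuhl}, we conjugate the ambient Laplacian into an ordinary differential operator whose coefficients are operators on $M$.
We then treat those coefficients as free noncommuting variables.
Three ideas complete the argument.
First, the $Q$-curvatures are the coefficients of the square root of the volume ratio in a basis of formal eigenfunctions.
Second, the polynomials $r_I$ arise by applying fractional powers of the Yamabe operator to these eigenfunctions.
The interpolation conditions record how the eigenfunctions degenerate at negative integers and half-integers.
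Third, the coefficient of a single word $P_{2I}$ obeys a scalar recursion with a positive kernel, which can be estimated.

The remaining sections have the following content.

Section~\ref{sec:bg} collects the facts we need about the ambient metric.

Section~\ref{sec:expansion} introduces the formal eigenfunctions and the associated expansion.

Section~\ref{sec:formula} contains the proof of Theorem~\ref{thm:formula}.

Section~\ref{sec:polynomials} constructs the fractional powers and proves Theorem~\ref{thm:polynomials}.

Section~\ref{sec:signs} derives the scalar recursion and proves Theorem~\ref{thm:signs}.

\section{Background}
\label{sec:bg}

In this section we express every term of Equation~\eqref{eqn:main} through one family of operators.
The material is known; see especially~\cite{FGJuhl}.

The Poincar\'e metric $g_+=r^{-2}(dr^2+h_r)$ and the ambient metric
\begin{equation*}
 \widetilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2h_r,\qquad \rho=-r^2/2,
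\end{equation*}
are determined by the same smooth even family $h_r$ with $h_0=h$~\cite[Chapters~3 and~4]{FGBook}.
When $n$ is even, we fix any choice of its undetermined Taylor coefficients.
The scalar curvature of $g_+$ is $-n(n+1)$ modulo $O(r^\infty)$ if $n$ is odd, and modulo $O(r^{n+2})$ if $n$ is even.
We identify even functions of $r$ with their Taylor series, write $\ev u:=u|_{r=0}$, and set
\begin{equation*}
 \delta:=r^{-1}\partial_r,\qquad w:=(\dvol_{h_r}/\dvol_h)^{1/2}.
\end{equation*}
Define
\begin{equation*}
 L:=w\circ\bigl(\Delta_{\og}+(n-1)w^{-1}(\delta w)\bigr)\circ w^{-1}.
\end{equation*}
Since $\Delta_{\og}=\partial_r^2+2w^{-1}(\partial_rw)\partial_r+\Delta_{h_r}$, the conjugation removes the first-order term in $r$.
Hence
\begin{equation}
\label{eqn:L}
 L=\partial_r^2+\mM,\qquad \mM=\sum_{a\geq1}r^{2a-2}M_a,
\end{equation}
for some differential operators $M_a$ on $M$.
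For $\gamma\in\bQ$, set
\begin{equation}
\label{eqn:D}
 D_\gamma:=L-(2\gamma-1)\delta,\qquad
 \mD_N(\gamma):=\ev D_{\gamma-2N+2}\dotsm D_{\gamma-2}D_\gamma,
\end{equation}
with $\mD_0(\gamma):=\ev$.
For $N\geq1$, set
\begin{equation}
\label{eqn:q}
 q_N(u):=2(-1)^N\mD_{N-1}(N-2)\,\delta u.
\end{equation}

\begin{lemma}
\label{lem:geometry}
If $N$ is admissible, then
\begin{align}
 \label{eqn:P-geom} P_{2N}(\ev u)&=\mD_N(N)u,\\
 \label{eqn:Q-geom} Q_{2N}&=q_N(w),\\
 \label{eqn:bar-geom} i^\ast\oP_2^{\,N-1}(\oQ_2)&=-2\ev L^{N-1}\delta w.
\end{align}
\end{lemma}

\begin{proof}
In the variable $r$, the formula for the ambient Laplacian on homogeneous functions~\cite{GJMS} reads
\begin{equation*}
 \cDelta(t^\omega\psi)=t^{\omega-2}\bigl(\Delta_{\og}-(2\omega+n-1)\delta-2\omega w^{-1}(\delta w)\bigr)\psi.
\end{equation*}
Equivalently,
\begin{equation}
\label{eqn:ambient}
 \cDelta\bigl(t^{\gamma-n/2}w^{-1}u\bigr)=t^{\gamma-n/2-2}w^{-1}D_\gamma u.
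\end{equation}
By definition, $P_{2N}f$ is the restriction to $t=1$, $\rho=0$ of $\cDelta^N$ applied to an extension of $f$ of homogeneity $N-n/2$.
This gives~\eqref{eqn:P-geom}.

Since $\cDelta1=0$, we have $D_{n/2}w=0$, and so $D_Nw=(n-2N)\delta w$.
Taking $u=w$ in~\eqref{eqn:P-geom} gives~\eqref{eqn:Q-geom} when $2N\neq n$.
In the critical case, $Q_n$ is the restriction of $-(-\cDelta)^{n/2}\log t$~\cite{FH}.
Differentiating~\eqref{eqn:ambient} at $\gamma=n/2$ with $u=w$ gives $\cDelta\log t=-2t^{-2}w^{-1}\delta w$, and~\eqref{eqn:Q-geom} again follows.

Finally, the conformal transformation law for scalar curvature gives
\begin{equation*}
 Q_2(g_+)=r^2\oQ_2+r\Delta_{\og}r-\frac{n+1}2.
\end{equation*}
Therefore $\oQ_2=-2w^{-1}\delta w+O(r^{2N})$.
As $\oP_2=\Delta_{\og}-\frac{n-1}2\oQ_2$, the operators $\oP_2$ and $w^{-1}Lw$ differ by a potential that is $O(r^{2N})$.
The left side of~\eqref{eqn:bar-geom} involves at most $2N-2$ derivatives of these errors, so they do not contribute.
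\end{proof}

\section{An expansion in formal eigenfunctions}
\label{sec:expansion}

In this section we show that the maps $q_N$ are the coordinates with respect to a basis of formal solutions of the equations $D_ju=0$.

From now on, $M_1,M_2,\dotsc$ denote the generators of a free associative $\bQ$-algebra $\mA=\bigoplus_k\mA_k$, graded by $\deg M_a=a$.
If $\mE$ is a left $\mA$-module, then Equations~\eqref{eqn:L}--\eqref{eqn:q} define operators on $\mE[[r^2]]$.
Section~\ref{sec:bg} is the case $\mE=C^\infty(M)$.
Set
\begin{equation*}
 p_N:=\mD_N(N)1\in\mA_N,\qquad p_I:=p_{I_1}\dotsm p_{I_m},\qquad c_N:=\frac1{4^NN!\,(N-1)!}.
\end{equation*}
By~\eqref{eqn:P-geom}, $p_N$ acts on $C^\infty(M)$ as $P_{2N}$ when $N$ is admissible.

The commutator argument of Graham, Jenne, Mason, and Sparling~\cite{GJMS} remains valid in this setting:

\begin{lemma}
\label{lem:tangential}
For all $u\in\mE[[r^2]]$ and $N\geq1$,
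\begin{equation}
\label{eqn:commute}
 \mD_N(\gamma)(r^2u)=4N(N-\gamma)\mD_{N-1}(\gamma-2)u.
\end{equation}
In particular, $\mD_N(N)u=p_N\ev u$.
If $D_\gamma u=0$, then
\begin{equation}
\label{eqn:p-vs-q}
 p_N\ev u=(-1)^N(\gamma-N)q_N(u).
\end{equation}
\end{lemma}

\begin{proof}
The product rule gives
\begin{equation}
\label{eqn:shift}
 D_\gamma(r^{2j}u)=r^{2j}D_{\gamma-2j}u+4j(j-\gamma)r^{2j-2}u.
\end{equation}
Use the case $j=1$ to move $r^2$ through the $N$ factors of $\mD_N(\gamma)$.
Each remainder is a multiple of $\mD_{N-1}(\gamma-2)u$, and the multiples add up to
\begin{equation*}
 \sum_{i=0}^{N-1}4(1-\gamma+2i)=4N(N-\gamma).
\end{equation*}
This proves~\eqref{eqn:commute}.
If $D_\gamma u=0$, then $D_Nu=2(\gamma-N)\delta u$, which gives~\eqref{eqn:p-vs-q}.
\end{proof}

Suppose that $\gamma$ is not a positive integer.
There is a unique \defn{formal eigenfunction} $T_\gamma=\sum_{j\geq0}r^{2j}\tau_j(\gamma)\in\mA[[r^2]]$ with $\tau_0=1$ and $D_\gamma T_\gamma=0$.
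Its coefficients $\tau_j(\gamma)\in\mA_j$ are determined by
\begin{equation}
\label{eqn:tau}
 4j(\gamma-j)\tau_j(\gamma)=\sum_{a=1}^jM_a\tau_{j-a}(\gamma).
\end{equation}
For $j\geq1$, set $V_j:=r^{2j}T_{-j}$.
Equation~\eqref{eqn:shift} shows that $D_jV_j=0$.

\begin{proposition}
\label{prop:expansion}
Every $u\in\mE[[r^2]]$ has a unique expansion
\begin{equation}
\label{eqn:expansion}
 u=\ev u+\sum_{j\geq1}(-1)^jc_jV_jf_j,\qquad f_j\in\mE.
\end{equation}
Its coefficients are $f_j=q_j(u)$.
\end{proposition}

\begin{proof}
Existence and uniqueness hold because $V_j=r^{2j}+O(r^{2j+2})$.
The map $q_N$ annihilates constants and depends only on $u$ modulo $r^{2N+2}$.
Equation~\eqref{eqn:p-vs-q} shows that $q_N(V_jf)=0$ if $j\neq N$.
Moreover, $\delta(V_Nf)=r^{2N-2}(2Nf+O(r^2))$.
Applying~\eqref{eqn:commute} a total of $N-1$ times gives
\begin{equation*}
 q_N(V_Nf)=4N(-1)^N\Biggl(\prod_{i=1}^{N-1}4i(N-i)\Biggr)f=(-1)^Nc_N^{-1}f.\qedhere
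\end{equation*}
\end{proof}

We apply this to the eigenfunctions themselves.
The residues in the first formula below are an algebraic form of the relation between scattering poles and GJMS operators found by Graham and Zworski~\cite{GZ}.
The second formula is a version of Juhl's expression for $M_a$ in terms of GJMS operators~\cite{JuhlExplicit}.

\begin{corollary}
\label{cor:partial-fractions}
The elements $p_1,p_2,\dotsc$ freely generate $\mA$, and
\begin{equation}
\label{eqn:partial-fractions}
 T_\gamma=1+\sum_{j\geq1}\frac{c_j}{\gamma-j}V_jp_j,
 \qquad
 \mM=2\sum_{j\geq1}c_j(\delta V_j)p_j.
\end{equation}
If $I=(I_1,\dotsc,I_m)$ and $x$ is a positive integer, then the coefficients of $p_I$ in $V_x$ and $\mM$ are
\begin{align}
 \label{eqn:V-coefficient}
 [p_I]V_x&=\frac{(-1)^mc_{I_1}\dotsm c_{I_m}}{(I_1+I_2)\dotsm(I_{m-1}+I_m)(I_m+x)}\,r^{2|I|+2x},\\
 \label{eqn:M-coefficient}
 [p_I]\mM&=\frac{(-1)^{m-1}4|I|\,c_{I_1}\dotsm c_{I_m}}{(I_1+I_2)\dotsm(I_{m-1}+I_m)}\,r^{2|I|-2}.
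\end{align}
\end{corollary}

\begin{proof}
The formula for $T_\gamma$ follows from~\eqref{eqn:p-vs-q} and Proposition~\ref{prop:expansion}.
Substitute it into $LT_\gamma=(2\gamma-1)\delta T_\gamma$ and let $\gamma\to\infty$ coefficientwise to obtain the formula for $\mM$.
Comparing the residues of $\tau_j$ at $\gamma=j$ in~\eqref{eqn:tau} and~\eqref{eqn:partial-fractions} shows that $4jc_jp_j-M_j$ is a polynomial in $M_1,\dotsc,M_{j-1}$.
Hence the $p_j$ are free generators.
Iterating the formula for $T_\gamma$ at negative integers gives~\eqref{eqn:V-coefficient}, and then~\eqref{eqn:M-coefficient} follows.
\end{proof}

\section{The recursive formula}
\label{sec:formula}

In this section we prove a version of Equation~\eqref{eqn:main} in every $\mA$-module.
One choice of module gives the geometric statement, and another identifies the coefficients with those of Falk and Juhl.

For integers $x\geq1$ and $k\geq0$, set
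\begin{equation}
\label{eqn:B-integer}
 \kappa_x:=\frac{(2x-3)!!}{(2x-2)!!}=\frac{2c_x(2x)!}{2x-1},
 \qquad
 B_k(x):=\frac1{(2x)!}\ev L^{x+k}V_x\in\mA_k.
\end{equation}
Note that $B_0(x)=1$.
By Corollary~\ref{cor:partial-fractions}, we may define $a_I^{(N)}\in\bQ$ by
\begin{equation}
\label{eqn:a}
 \sum_{|I|=k}a_I^{(N)}p_I=(-1)^{k-1}\frac{\kappa_{N-k}}{\kappa_N}B_k(N-k),\qquad 1\leq k<N.
\end{equation}

\begin{proposition}
\label{prop:formula}
For every left $\mA$-module $\mE$, every $u\in\mE[[r^2]]$, and every $N\geq1$,
\begin{equation}
\label{eqn:formal-main}
 q_N(u)=\sum_{1\leq|I|\leq N-1}a_I^{(N)}p_I\,q_{N-|I|}(u)+\frac{(-1)^{N-1}}{\kappa_N}\bigl(-2\ev L^{N-1}\delta u\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Since $LV_x=(2x-1)\delta V_x$, we have
\begin{equation}
\label{eqn:B-delta}
 2c_x\ev L^{N-1}\delta V_x=\kappa_xB_{N-x}(x)
\end{equation}
for $x\leq N$.
The left side vanishes for $x>N$.
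Applying $-2\ev L^{N-1}\delta$ to~\eqref{eqn:expansion} therefore gives
\begin{equation}
\label{eqn:master}
 -2\ev L^{N-1}\delta u=\sum_{x=1}^N(-1)^{x-1}\kappa_xB_{N-x}(x)\,q_x(u).
\end{equation}
Now solve for the term with $x=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Equation~\eqref{eqn:main} follows from Lemma~\ref{lem:geometry} and Proposition~\ref{prop:formula} with $\mE=C^\infty(M)$ and $u=w$.

We next recall the algorithm of~\cite[Section~3]{FJ}.
To generate the coefficients of order $2N$, it works in dimension $n=2N$ with the residue families $D^{\mathrm{res}}_{2k}(\lambda)$, $k\leq N$.
These are polynomials of degree at most $k$ in $\lambda$, with $D_0^{\mathrm{res}}=i^\ast$.
The algorithm has three steps.
\begin{enumerate}
 \item It interpolates the factorization identities
 \begin{align*}
  D^{\mathrm{res}}_{2k}(-\tfrac n2+2k-j)&=P_{2j}D^{\mathrm{res}}_{2k-2j}(-\tfrac n2+2k-j),\qquad 1\leq j\leq k,\\
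  D^{\mathrm{res}}_{2k}(-\tfrac{n-1}2)&=D^{\mathrm{res}}_{2k-2}(-\tfrac{n+3}2)\,\oP_2,
 \end{align*}
 to write $D_n^{\mathrm{res}}(\lambda)$ in terms of GJMS operators and the operators $i^\ast\oP_2^{\,k}$.
 \item It substitutes the result into
 \begin{equation*}
  Q_n=(-1)^{N-1}\frac{d}{d\lambda}\Big|_{\lambda=0}D_n^{\mathrm{res}}(\lambda)(1),
 \end{equation*}
 using $P_{2j}(1)=(-1)^j(N-j)Q_{2j}$ and $\oP_2(1)=-\frac{n-1}2\oQ_2$.
 \item It eliminates $i^\ast\oP_2^{\,k-1}(\oQ_2)$, $k<N$, by the formulae already generated.
\end{enumerate}

We construct a module in which all of these steps are valid and the resulting terms are linearly independent.
Let $\mE'$ be the free left $\mA$-module on symbols $f_1,f_2,\dotsc$.
Make $\mE:=\bQ\mathbf1\oplus\mE'$ an $\mA$-module by setting $p_j\mathbf1:=(-1)^j(N-j)f_j$.
Define
\begin{equation*}
 W:=\mathbf1+\sum_{j\geq1}(-1)^jc_jV_jf_j.
\end{equation*}
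Then $q_j(W)=f_j$ by Proposition~\ref{prop:expansion}.
Also $D_NW=0$, by~\eqref{eqn:partial-fractions} and the identity $D_NV_j=-2(N-j)\delta V_j$.

Replace $D^{\mathrm{res}}_{2k}(\lambda)$ by $\mD_k(\lambda+N)$; compare the product formula for residue families in~\cite{JO}.
Replace $P_{2j}$, $Q_{2j}$, $\oP_2$, and $\oQ_2$ by $p_j$, $f_j$, $L$, and $-2\delta W$, respectively, and replace the function $1$ on which the residue families act by $W$.
The identities in Step~(1) then follow from~\eqref{eqn:D} and Lemma~\ref{lem:tangential}.
Those in Step~(2) follow from the definition of $\mE$ and from $D_\gamma W=-2(\gamma-N)\delta W$.
By induction on $N$, those in Step~(3) are instances of~\eqref{eqn:formal-main}.

Thus the output of the algorithm is a valid identity in $\mE'$.
It expresses $f_N$ as a linear combination of $-2\ev L^{N-1}\delta W$ and the elements $p_If_{N-|I|}$.
By~\eqref{eqn:master}, these are linearly independent.
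Hence the coefficients agree with those in~\eqref{eqn:formal-main}.
\end{proof}

\section{The interpolation polynomials}
\label{sec:polynomials}

In this section we extend $B_k(x)$ to a polynomial in $x$ and evaluate it at the points appearing in Theorem~\ref{thm:polynomials}.
The extension uses fractional powers of $L$, defined by polynomial interpolation in the exponent as in the classical calculus of formal pseudodifferential operators.

Write $(z)_j:=z(z+1)\dotsm(z+j-1)$.
Introduce symbols $e_y$, $y\in\bQ$, that commute with $\mA$; they play the role of $r^{2y}/\Gamma(2y+1)$.
On formal series $\sum_{j\geq0}e_{y+j}A_j$ with $A_j\in\mA$, define a right $\mA$-linear operator by
\begin{equation}
\label{eqn:L-on-e}
 Le_y:=e_{y-1}+\sum_{a\geq1}(2y+1)_{2a-2}\,e_{y+a-1}M_a.
\end{equation}
If $2y$ is a negative integer and $y+a-1\geq0$, then $(2y+1)_{2a-2}=0$.
This has two consequences:
\begin{enumerate}
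 \item[(i)] On series with integer indices, the map that sends $e_y$ to $r^{2y}/(2y)!$ for $y\geq0$, and to zero for $y<0$, intertwines~\eqref{eqn:L-on-e} with~\eqref{eqn:L}.
 \item[(ii)] The $\mA$-span of $e_{-1/2},e_{-3/2},\dotsc$ is preserved by $L$.
\end{enumerate}

For a nonnegative integer $s$, we have
\begin{equation}
\label{eqn:powers}
 L^se_y=\sum_{k\geq0}e_{y-s+k}L_k(s,y),
\end{equation}
where $L_0=1$ and, for $k\geq1$, the elements $L_k(s,y)\in\mA_k$ satisfy $L_k(0,y)=0$ and
\begin{equation}
\label{eqn:Lk}
 L_k(s+1,y)-L_k(s,y)=\sum_{a=1}^k\bigl(2(y-s+k-a)+1\bigr)_{2a-2}M_aL_{k-a}(s,y).
\end{equation}
Summing in $s$ shows inductively that $L_k$ is a polynomial in $(s,y)$.
Moreover, the coefficient of a word $M_{a_1}\dotsm M_{a_q}$ in $L_k$ has total degree at most $2k-q$.
We use~\eqref{eqn:powers} to define $L^s$ for every $s\in\bQ$.
The identity $L^sL^{s'}=L^{s+s'}$ persists, because coefficientwise it is a polynomial identity that holds for all nonnegative integers $s,s'$.

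Set
\begin{equation*}
 u_j(x):=(2x+1)_{2j}\,\tau_j(-x),\qquad U(x):=\sum_{j\geq0}e_{x+j}u_j(x).
\end{equation*}
Then $u_0=1$, and Equation~\eqref{eqn:tau} becomes
\begin{equation}
\label{eqn:u}
 u_j(x)=-\frac1{2j}\sum_{a=1}^j(2x+2j-2a+1)_{2a-1}M_au_{j-a}(x).
\end{equation}
Hence $u_j$ extends to a polynomial in $x$, in which a word of length $q$ in the $M_a$ has a coefficient of degree at most $2j-q$.
For any $x\in\bQ$, let $B_k(x)$ be the coefficient of $e_0$ in $L^{x+k}U(x)$.
Explicitly,
\begin{equation}
\label{eqn:B}
 B_k(x)=\sum_{j=0}^kL_{k-j}(x+k,x+j)\,u_j(x).
\end{equation}
By~(i), this agrees with~\eqref{eqn:B-integer} when $x$ is a positive integer.

\begin{lemma}
\label{lem:degree}
We have $B_1(x)=\frac12M_1$.
For $k\geq2$, the polynomial $B_k$ has leading term
\begin{equation*}
 -\frac{k-1}{2k(2k-1)}(2x)^{2k-1}M_k.
\end{equation*}
\end{lemma}

\begin{proof}
The first claim follows from $L_1(s,y)=sM_1$ and $u_1(x)=-(x+\half)M_1$.
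For $k\geq2$, the degree bounds show that only the word $M_k$ contributes in degree $2k-1$.
By~\eqref{eqn:Lk}, its coefficient in $L_k(x+k,x)$ has leading term $(2x)^{2k-1}/(4k-2)$.
By~\eqref{eqn:u}, its coefficient in $u_k(x)$ has leading term $-(2x)^{2k-1}/(2k)$.
Adding these gives the result.
\end{proof}

We first evaluate at nonpositive integers.

\begin{lemma}
\label{lem:integers}
Let $k\geq1$.
Then $B_k(-i)\in\mA p_i$ for each $i\in\{1,\dotsc,k\}$, and
\begin{equation}
\label{eqn:B-zero}
 B_k(0)=\sum_{j=1}^k\frac{\kappa_j}{2j}B_{k-j}(j)\,p_j.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eqn:partial-fractions}, $\tau_i(-x)$ has a simple pole at $x=-i$ with residue $-c_ip_i$.
The factor $(2x+1)_{2i}$ vanishes there, so $u_i(-i)\in\bQ p_i$.
If $j>i$ and $j-a<i$, then the scalar factor in~\eqref{eqn:u} vanishes at $x=-i$.
It follows inductively that $u_j(-i)\in\mA p_i$ for all $j\geq i$.
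Since $k-i$ is a nonnegative integer, (i) shows that the coefficient of $e_0$ in $L^{k-i}U(-i)$ involves only these $u_j(-i)$.
This proves the first claim.

By~(i) and the equation $LT_0=-\delta T_0$,
\begin{equation*}
 B_k(0)=\ev L^kT_0=-\ev L^{k-1}\delta T_0.
\end{equation*}
Equation~\eqref{eqn:p-vs-q} gives $q_j(T_0)=(-1)^{j-1}p_j/j$.
Substituting this into~\eqref{eqn:master} yields~\eqref{eqn:B-zero}.
\end{proof}

At negative half-integers the series $U(x)$ terminates.
This is the source of the nonlinear interpolation conditions.

\begin{lemma}
\label{lem:half-integers}
For each integer $i\geq1$ there are $d_j\in\mA_j$, $0\leq j<i$, such that
\begin{equation*}
 B_k(\half-i)=\sum_{j=0}^{\min\{k,i-1\}}B_{k-j}(\half)\,d_j
\end{equation*}
for all $k\geq0$.
\end{lemma}

\begin{proof}
At $x=\half$, the last factor of each rising factorial in~\eqref{eqn:u} equals $2j$.
Comparison with~\eqref{eqn:L-on-e} then gives $LU(\half)=e_{-1/2}$.
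Thus $B_k(\half)$ is the coefficient of $e_0$ in $L^{k-1/2}e_{-1/2}$.

Now let $x=\half-i$.
If $j\geq i$ and $j-a<i$, then the scalar factor in~\eqref{eqn:u} vanishes.
Hence $u_j(x)=0$ for $j\geq i$, and $U(x)$ lies in the span of $e_{1/2-i},\dotsc,e_{-1/2}$.
By~(ii), $L^be_{-1/2}$ equals $e_{-1/2-b}$ plus a combination of $e_{1/2-b},\dotsc,e_{-1/2}$, for each integer $b\geq0$.
Triangular elimination therefore produces $d_j\in\mA_j$ with
\begin{equation*}
 U(x)=\sum_{j=0}^{i-1}\bigl(L^{i-1-j}e_{-1/2}\bigr)d_j.
\end{equation*}
Consequently,
\begin{equation*}
 L^{x+k}U(x)=\sum_{j=0}^{i-1}\bigl(L^{k-j-1/2}e_{-1/2}\bigr)d_j.
\end{equation*}
Take the coefficient of $e_0$.
Terms with $j>k$ contain only $e_y$ with $y>0$, so they do not contribute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomials}]
Define $r_I\in\bQ[x]$ by the following identity in the completion of $\mA$ with respect to its grading:
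\begin{equation*}
 \mathbf B(x):=\sum_{k\geq0}(-2)^kB_k(x)=1-\sum_Ir_I(x)p_I.
\end{equation*}
Equation~\eqref{eqn:a-via-r} follows from~\eqref{eqn:a}, because
\begin{equation*}
 \frac{\kappa_{N-k}}{\kappa_N}=2^k\prod_{i=1}^k\frac{N-i}{2N-2i-1}.
\end{equation*}
By~\eqref{eqn:M-coefficient}, every $p_I$ with $|I|=k$ occurs in $M_k$ with a nonzero coefficient.
Lemma~\ref{lem:degree} thus gives the claims about degrees.

Property~(1) is the first claim of Lemma~\ref{lem:integers}.
Equation~\eqref{eqn:B-zero} can be rewritten as
\begin{equation*}
 \sum_Ir_I(0)p_I=\sum_{j\geq1}(-1)^{j-1}\frac{(2j-3)!!}{j!}\,\mathbf B(j)\,p_j,
\end{equation*}
which is Property~(3).
The geometric series gives $\mathbf B(\half)^{-1}=1+\sum_I\mR_Ip_I$, and hence
\begin{equation*}
 \sum_I\mC_I(x)p_I=\mathbf B(\half)^{-1}-\mathbf B(\half)^{-1}\mathbf B(x).
\end{equation*}
If $k\geq1$ and $x\in\mS(k)$, then the last product has no component of degree $k$.
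This is clear for $x=\half$, and follows from Lemma~\ref{lem:half-integers} otherwise.
Property~(2) follows.

It remains to prove uniqueness.
Suppose that two families satisfy the conditions and agree on compositions of size less than $k$.
Let $I$ have size $k$ and last entry $l$, and let $f$ be the difference of the two candidates for $r_I$.
Then $f$ has a constant value $C$ on $\mS(k)$, and $(x+l)f(x)$ vanishes at $0,-1,\dotsc,-k$.
The latter polynomial has degree at most $2k$, so its difference of order $2k+1$ with step $\half$ vanishes:
\begin{equation*}
 0=\sum_{j=0}^{2k+1}(-1)^j\binom{2k+1}j\Bigl(\frac{1-j}2+l\Bigr)f\Bigl(\frac{1-j}2\Bigr)
 =4^{k-1}(4l+1-2k)\,C.
\end{equation*}
Since $4l+1-2k$ is odd, $C=0$.
Then $f$ has $2k+1$ zeros, and so $f=0$.
\end{proof}

\section{The signs of the coefficients}
\label{sec:signs}

In this section we reduce the computation of a single coefficient to a scalar recursion, and then estimate its solution.

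Fix $I=(I_1,\dotsc,I_m)$ and $N>|I|$, and set $x:=N-|I|$.
For $0\leq l\leq m$, let $I^{(l)}$ consist of the last $l$ entries of $I$, with $p_{I^{(0)}}:=1$.
Set $y_l:=x+|I^{(l)}|$ and $y_{-1}:=0$.
Thus $x=y_0<y_1<\dotsb<y_m=N$.
The weights $\omega_i:=y_{i+1}-y_{i-1}$, $0\leq i<m$, satisfy the telescoping identity
\begin{equation}
\label{eqn:telescope}
 \sum_{i=0}^l\omega_iy_i=y_ly_{l+1}.
\end{equation}
For integers $1\leq t\leq z<y$, define
\begin{equation*}
 K_t(y,z):=4(y-z)\frac{(2z-2)!\,(2y-2t-2)!}{(2y-2)!\,(2z-2t)!}.
\end{equation*}
For $0\leq i<l\leq m$ and $1\leq t\leq y_i$, set
\begin{equation*}
 k_t(l,i):=\frac{\omega_iy_i}{y_l}K_t(y_l,y_i)>0.
\end{equation*}

\begin{proposition}
\label{prop:theta}
Define $\theta_l(s)$, for $0\leq l\leq m$ and $1\leq s\leq y_l$, by
\begin{equation}
\label{eqn:theta}
 \theta_l(s):=1-\sum_{i=0}^{l-1}\sum_{t=1}^{\min\{s-1,y_i\}}k_t(l,i)\,\theta_i(t).
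\end{equation}
Then $a_I^{(N)}=(-1)^{|I|+m-1}\mu_I^{(N)}\theta_m(N)$.
\end{proposition}

\begin{proof}
Write $[p_{I^{(l)}}]V_x=C_lr^{2y_l}$.
If $I^{(l)}=(J,I^{(i)})$ with $i<l$, then Equations~\eqref{eqn:V-coefficient} and~\eqref{eqn:M-coefficient} give
\begin{equation*}
 [p_J]\mM=-4(y_l-y_i)\,\omega_i\,\frac{C_l}{C_i}\,r^{2(y_l-y_i)-2}.
\end{equation*}
By homogeneity, $[p_{I^{(l)}}]L^{s-1}\delta V_x$ is a multiple of $r^{2y_l-2s}$.
In particular, it vanishes for $s>y_l$.
For $1\leq s\leq y_l$, write it as
\begin{equation*}
 2C_ly_l\frac{(2y_l-2)!}{(2y_l-2s)!}\,\vartheta_l(s)\,r^{2y_l-2s}.
\end{equation*}
Then $\vartheta_l(1)=1$.
For $s<y_l$, applying $L=\partial_r^2+\mM$ gives
\begin{equation*}
 \vartheta_l(s+1)=\vartheta_l(s)-\sum_{\substack{0\leq i<l\\ y_i\geq s}}k_s(l,i)\,\vartheta_i(s).
\end{equation*}
Hence $\vartheta_l=\theta_l$.
Equations~\eqref{eqn:a} and~\eqref{eqn:B-delta}, together with $\kappa_N=4c_NN(2N-2)!$, now yield
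\begin{equation*}
 a_I^{(N)}=(-1)^{|I|-1}\frac{c_xC_m}{c_N}\theta_m(N).
\end{equation*}
Finally, $c_xC_m/c_N=(-1)^m\mu_I^{(N)}$ by~\eqref{eqn:V-coefficient}.
\end{proof}

The essential estimate is a bound on the total mass of the kernel that does not depend on $z$.

\begin{lemma}
\label{lem:kernel}
The kernel $K_t(y,z)$ is nonincreasing in $t$, and
\begin{equation*}
 \sum_{t=1}^zK_t(y,z)\leq\frac2{2y-3},\qquad K_t(y,y-1)=\frac2{(y-1)(2y-3)}.
\end{equation*}
\end{lemma}

\begin{proof}
Set $d:=y-z$.
The ratio $(2y-2t-2)!/(2z-2t)!$ is a product of $2d-2$ positive factors, each decreasing in $t$.
This gives the monotonicity and the formula for $d=1$.

For the inequality, fix $d$ and substitute $j=z-t$.
We must show that
\begin{equation*}
 2d\sum_{j=0}^{z-1}\frac{(2j+2d-2)!}{(2j)!}\leq F(z):=\frac{(2y-2)(2y-4)!}{(2z-2)!},\qquad y=z+d.
\end{equation*}
Equality holds for $z=1$.
For $z\geq2$, subtracting the last summand from $F(z)$ leaves
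\begin{equation*}
 \frac{(2y-4)!}{(2z-3)!}=\frac{2y-5}{2z-3}F(z-1)\geq F(z-1).
\end{equation*}
Induction on $z$ completes the proof.
\end{proof}

We have $\theta_0\equiv1$.
If $y_1=x+1$, then $k_t(1,0)=2/(2x-1)$, and so
\begin{equation}
\label{eqn:exception}
 \theta_1(s)=\frac{2x+1-2s}{2x-1}.
\end{equation}
In that case we call $\theta_1(x+1)=-1/(2x-1)$ the \defn{exceptional value}.

\begin{proposition}
\label{prop:positive}
Apart from the exceptional value, $0<\theta_l(s)\leq1$.
The upper bound is strict if $l\geq1$ and $s\geq2$.
\end{proposition}

\begin{proof}
We use induction on $l$.
The case $l=0$ is clear, and~\eqref{eqn:exception} covers $l=1$ when $y_1=x+1$.
In the remaining cases, write $y:=y_l$.

Each inner sum in~\eqref{eqn:theta} is nonnegative.
Indeed, the only possible negative term contains the exceptional value.
The preceding term compensates for it, since $\theta_1(x)=-\theta_1(x+1)$ and the kernel is nonincreasing.
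The sum with $i=0$ is positive when $s\geq2$.
This proves the upper bounds.

For the lower bound, write $a^+:=\max\{a,0\}$.
It suffices to prove that
\begin{equation*}
 \sigma:=1-\sum_{i=0}^{l-1}\sum_{t=1}^{y_i}k_t(l,i)\,\theta_i(t)^+
\end{equation*}
is positive.

\smallskip
\emph{Case 1: $y_{l-1}\leq y-2$.}
Lemma~\ref{lem:kernel} and Equation~\eqref{eqn:telescope} give
\begin{equation*}
 \sigma\geq1-\frac{2y_{l-1}}{2y-3}>0.
\end{equation*}

\smallskip
\emph{Case 2: $l=2$ and $(y_0,y_1,y_2)=(x,x+1,x+2)$.}
By~\eqref{eqn:exception}, we have $\sum_t\theta_1(t)^+=x^2/(2x-1)$.
Lemma~\ref{lem:kernel} then gives
\begin{equation*}
 1-\sigma\leq\frac{2x(x+1)+4x^2/(2x-1)}{(x+2)(2x+1)}\leq\frac{2x^2+4x+2}{2x^2+5x+2}<1.
\end{equation*}

\smallskip
\emph{Case 3: $l\geq2$ and $y_{l-1}=y-1$, but Case~2 does not apply.}
Here $\theta_{l-1}$ is everywhere positive.
Set $z:=y_{l-2}$, so that $1\leq z\leq y-2$.
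The number
\begin{equation*}
 b:=k_t(l,l-1)=\frac{2(y-z)}{y(2y-3)}
\end{equation*}
is independent of $t$.
Summing~\eqref{eqn:theta} gives
\begin{equation*}
 \sum_{s=1}^{y-1}\theta_{l-1}(s)=y-1-\sum_{i=0}^{l-2}\sum_{t=1}^{y_i}(y-1-t)\,k_t(l-1,i)\,\theta_i(t).
\end{equation*}
The definition of the kernel shows that $b(y-1-t)k_t(l-1,i)=\nu_{i,t}k_t(l,i)$, where
\begin{equation*}
 \nu_{i,t}:=\frac{y-y_i-1}{y-y_i}\cdot\frac{2(y-z)}{2y-2t-3}.
\end{equation*}
Therefore
\begin{equation*}
 \sigma=1-b(y-1)-\sum_{i=0}^{l-2}\sum_{t=1}^{y_i}k_t(l,i)\bigl(\theta_i(t)^+-\nu_{i,t}\theta_i(t)\bigr).
\end{equation*}
Set
\begin{equation*}
 E:=\frac{2z(y-1)}{y(2y-3)},\qquad \eta:=\frac y{2z(y-1)}\in(0,1).
\end{equation*}
Then $1-b(y-1)=(1-\eta)E$.
By Lemma~\ref{lem:kernel} and~\eqref{eqn:telescope}, the sum of the $k_t(l,i)$ with $i\leq l-2$ is at most $E$.
It thus suffices to show that
\begin{equation}
\label{eqn:goal}
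 \sum_{i=0}^{l-2}\sum_{t=1}^{y_i}k_t(l,i)\bigl(\theta_i(t)^+-\nu_{i,t}\theta_i(t)\bigr)
 <(1-\eta)\sum_{i=0}^{l-2}\sum_{t=1}^{y_i}k_t(l,i).
\end{equation}

Since $y_i\leq z$ and $t\geq1$,
\begin{equation*}
 \nu_{i,t}\geq\frac{2(y-z-1)}{2y-5}>\eta.
\end{equation*}
The last inequality follows from $z(y-z-1)\geq y-2$ and
\begin{equation*}
 4(y-2)(y-1)-y(2y-5)=2y^2-7y+8>0.
\end{equation*}
Consequently, every nonexceptional term on the left of~\eqref{eqn:goal} is strictly smaller than the corresponding term on the right.
This includes all terms with $i=0$.

Suppose that the exceptional value occurs in~\eqref{eqn:goal}.
Then $z\geq2$ and $y\geq4$, so that $\eta\leq2/(3z)\leq1/3$.
Set $d:=y-y_1$, and note that $d\geq y-z\geq2$.
Hence
\begin{equation*}
 \nu_{1,x+1}\leq\frac{2d-2}{2d-3}\leq2.
\end{equation*}
If $x\geq2$, then the factor multiplying $k_{x+1}(l,1)$ on the left of~\eqref{eqn:goal} is
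\begin{equation*}
 \frac{\nu_{1,x+1}}{2x-1}\leq\frac23\leq1-\eta,
\end{equation*}
as required.

If $x=1$, then $y_1=2$ and $d=y-2$, and we combine the two terms with $i=1$.
We have $\theta_1(1)=1$, $\theta_1(2)=-1$, and
\begin{equation*}
 k_1(l,1)=d(2d-1)k_2(l,1),\qquad \nu_{1,2}=\frac{2d-1}{2d-3}\nu_{1,1}.
\end{equation*}
Their total contribution to the left of~\eqref{eqn:goal} is therefore
\begin{equation*}
 k_1(l,1)\Bigl(1-\nu_{1,1}+\frac{\nu_{1,1}}{d(2d-3)}\Bigr)\leq k_1(l,1)\Bigl(1-\frac{\nu_{1,1}}2\Bigr).
\end{equation*}
Since $z(y-z)\geq2(y-2)$,
\begin{equation*}
 z\nu_{1,1}=\frac{y-3}{y-2}\cdot\frac{2z(y-z)}{2y-5}\geq\frac{4(y-3)}{2y-5}\geq\frac43.
\end{equation*}
Thus $\nu_{1,1}/2\geq\eta$, and the contribution is at most $(1-\eta)k_1(l,1)$.
This establishes~\eqref{eqn:goal} in every case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
The number $\theta_m(N)$ is the exceptional value exactly when $I=(1)$.
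For every other $I$, Propositions~\ref{prop:theta} and~\ref{prop:positive} give the stated inequalities.
For $I=(1)$, we have $\mu_{(1)}^{(N)}=N-1$ and $\theta_1(N)=-1/(2N-3)$.
Hence $a_{(1)}^{(N)}=(N-1)/(2N-3)$.
\end{proof}

\begin{remark}
For $N=4$, Equation~\eqref{eqn:theta} gives the following values, which reproduce the formula for $Q_8$ in the introduction:
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
 I & (1) & (2) & (1,1) & (3) & (1,2) & (2,1) & (1,1,1)\\ \hline
 \mu_I^{(4)} & 3 & 9 & 12 & 3 & 8 & 12 & 18\\
 \theta_m(4) & -\frac15 & \frac{17}{45} & \frac13 & \frac35 & \frac15 & \frac7{15} & \frac{11}{45}\\
 a_I^{(4)} & \frac35 & \frac{17}5 & -4 & -\frac95 & \frac85 & \frac{28}5 & -\frac{22}5
\end{array}
\end{equation*}
\end{remark}

\end{document}
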